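# Rounding and the Complexity of Limit Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papadimitriou and Vishnoi showed that finding a cycle of a succinctly described non-crossing map on the planar grid is **PSPACE**-complete. We derive this from the observation that a quantified Boolean formula can be evaluated by rounding one integer up and down. The same roundings give an explicit vector field for which finding an approximate cycle is **PSPACE**-hard in every dimension $d\ge2$. Their approximate Poincaré–Bendixson theorem follows from the pigeonhole principle. Their polynomial-space bound for approximate cycles needs a correction: we prove it when the differential equation may be violated by an exponentially small amount, and show that without this tolerance it would imply **PSPACE** = **EXP**.

## 1. Introduction

A dynamical system $\dot x=f(x)$ on a compact domain may come to rest, oscillate, or behave chaotically. In the plane, where trajectories cannot cross, the possibilities are restricted by a classical result.

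**Poincaré–Bendixson Theorem.** *If a trajectory of a continuously differentiable planar system stays in a compact set without fixpoints, then its limit set is a periodic orbit.*

Papadimitriou and Vishnoi [PV] asked how hard it is to locate this orbit. The obstacle to a hardness proof is planarity itself: trajectories running side by side keep their order, so the computation must be done by order-preserving maps. The solution in [PV], which builds on an argument of Goldberg (see [G]), routes a path through recursively arranged quantifier gadgets. A second, doubled construction handles the search problem, and a square-by-square smoothing handles the continuous one.

### 1.1 Our Contributions

We replace the gadgets by arithmetic. For bits $a$ and $b$,
$$a\wedge b=\lfloor (a+b)/2\rfloor,\qquad a\vee b=\lceil (a+b)/2\rceil ,$$
and rounding preserves order. One sequence of roundings gives all four **PSPACE** lower bounds: decision and search, discrete and continuous.

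**Discrete Poincaré–Bendixson Theorem (Theorem 2.3).** *For a non-crossing, fixpoint-free map on a planar grid, both recognizing and finding a point on a cycle are* **PSPACE**-*complete.*

This is Theorems 2.2 and 2.3 of [PV]. Treating a quantifier as a threshold on a sum, with a separate digit for each level of the formula, is an idea of Kawamura [K]. What we add is that carrying out the thresholds by rounding gives maps that can be drawn directly on the grid. Related hardness results concern explicit grid graphs [ABCDR] and rounded linear systems with many coordinates [B+].

**Approximate Poincaré–Bendixson Theorem (Theorem 3.2).** *In any dimension, every trajectory of an $L$-Lipschitz system without $\varepsilon$-fixpoints contains an $\varepsilon/(3L)$-cycle.*

This is Theorem 3.2 of [PV], in the stronger form announced in their introduction. The usual pigeonhole argument for recurrence replaces their estimate of the volume of a tube.

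**Complexity of approximate cycles (Theorem 4.1).** *In every dimension $d\geq2$, finding an $\varepsilon$-fixpoint or a point on an $\varepsilon/L$-cycle is* **PSPACE**-*hard. It is* **PSPACE**-*complete if trajectories are allowed an error $\eta>0$, given in binary.*

The lower bound is that of [PV, Theorem 4.1] in full. The upper bound is weaker than the one stated there, which has no tolerance $\eta$. The sketch in [PV] follows a true trajectory for an exponential time $t$, but errors can grow like $e^{Lt}$, so polynomially many digits need not suffice. The appendix shows that the exact problem is **EXP**-hard for $d\geq7$. Thus the original statement is false unless **PSPACE** = **EXP**. We do not settle the exact upper bound for $2\le d\le6$.

Perturbed trajectories go back at least to Conley [Co], and their connection with polynomial space is known [AB, Bl]. We use two results from complexity theory: deciding quantified Boolean formulas (QBF) is **PSPACE**-complete [SM], and the existential theory of the reals is decidable in polynomial space [Ca].

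## 2. Cycles on the Grid

A *discrete system* is a nonempty finite set $T\subset\mathbb Z^2$ with a map sending each point of $T$ to one of its eight neighbors in $T$, such that no two edges cross. Boolean circuits, acting on binary coordinates, specify the set and the map.

### 2.1 The Reduction

Call a map $g$ on a set of consecutive integers a *rounding* if it is nondecreasing and $g\circ g=g$. Examples are rounding up or down to an arithmetic progression, and *clamping*, which sends an integer to the nearest point of a given interval. Since $g$ takes the same value at $y$ and at $g(y)$,
$$g\text{ is constant on the integers between }y\text{ and }g(y).\tag{1}$$

Let $F$ be a closed prenex QBF with $k$ quantifiers and truth value $[F]\in\{0,1\}$. Define a sequence $w(F)$ of roundings as follows.

- If $k=0$ and $F$ is true, round up to an odd number and then up to an even number. If $k=0$ and $F$ is false, apply the identity twice.
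- If $F=Qx\,F'(x)$, apply $w(F'(0))$ and then $w(F'(1))$. Then round to a multiple of $2^{k+1}$, upward if $Q=\exists$ and downward if $Q=\forall$.

The sequence has $3\cdot2^k-1$ terms. Its $j$-th term can be found in polynomial time by descending the recursion, fixing one variable at each level.

**Lemma 2.1.** *If $y$ is a multiple of $2^{k+1}$, then $w(F)$ takes $y$ to $y+2^{k+1}[F]$, and all intermediate values lie in $[y,y+2^{k+1}]$.*

*Proof.* The case $k=0$ is immediate. For $k>0$, put $a=[F'(0)]$ and $b=[F'(1)]$. By induction the two subsequences take $y$ to $y+2^ka$ and then to $y+2^k(a+b)$, without leaving the interval. Rounding up gives $y+2^{k+1}(a\vee b)$, and rounding down gives $y+2^{k+1}(a\wedge b)$. ∎

Now let $F$ have $n$ quantifiers, and put $N=2^{n+1}$ and $W=8N$. A *lap* is the following sequence $g_0,\dots,g_{H-1}$, of length $H=3N+1$:

1. round down to an odd number, then down to a multiple of $N$;
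2. apply $w(F)$ twice;
3. clamp to $[-2N,2N]$.

The integers in $[-W,W]$ are called *lanes*. We clamp the output of every $g_j$ to $[-W,W]$. On lanes this only makes the roundings to odd numbers fix $W$ or $-W$, so each $g_j$ is a rounding of the lanes.

**Lemma 2.2.** *Start in any lane and repeat the lap. If $F$ is true, then every lap after the fifth starts at $2N$ and stays in $[N,3N]$. If $F$ is false, every such lap starts at $-2N$ and stays in $[-3N,-N]$.*

*Proof.* Let $y\in[-2N,2N]$ be a multiple of $N$. Step 1 subtracts $N$ and step 2 adds $2N[F]$, all within distance $N$ of $y$. So if $F$ is true, a lap takes $y$ to $\min(y+N,2N)$, and four laps take both $-2N$ and $2N$ to $2N$. One lap takes every lane into $[-2N,2N]$, so by monotonicity five laps take every lane to $2N$. If $F$ is false, a lap takes $y$ to $\max(y-N,-2N)$, and the argument is symmetric. ∎

**Theorem 2.3.** *Deciding whether a given point of a discrete system lies on a cycle, and finding a point that does, are both* **PSPACE**-*complete.*

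*Proof.* A point is on a cycle if and only if it returns within $|T|$ steps, and $|T|$ steps from any point end on a cycle. Both computations take polynomial space.

For hardness, take the square annulus
$$T=\{p\in\mathbb Z^2:\ 5W\le\|p\|_\infty\le7W\},$$
and assign to $p$ the lane $\|p\|_\infty-6W$. A point $(6W+y,\,j)$ with $0\le j<H$ and $g_j(y)\ne y$ moves one unit horizontally toward $(6W+g_j(y),\,j)$. Every other point moves one unit counterclockwise along its lane. This map is computable in polynomial time, and it has no diagonal edges and hence no crossings.

By (1), an orbit entering row $j$ on the right side in lane $y$ slides to lane $g_j(y)$ and then moves up. So every orbit circles the annulus forever, performing one lap per revolution. By Lemma 2.2 there is exactly one cycle. Its lanes are all positive if $F$ is true and all negative otherwise, so any point on it reveals $[F]$. Also, $(6W+2N,0)$ lies on it if and only if $F$ is true. ∎

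## 3. Approximate Cycles Exist

From now on $T\subseteq[0,1]^d$ is nonempty and compact, $f$ is $L$-Lipschitz on $T$, and each point of $T$ starts a trajectory that stays in $T$ for all positive times. An *$\varepsilon$-fixpoint* is a point $x\in T$ with $\|f(x)\|<\varepsilon$.

**Definition 3.1 ([PV]).** A curve $x:[0,t]\to\mathbb R^d$ with $t>0$ is a *$\delta$-cycle* if
$$\|x(t)-x(0)\|\le\delta,\qquad\langle x(t)-x(0),\dot x(0)\rangle=0,\qquad\langle\dot x(t),\dot x(0)\rangle>0.$$

**Theorem 3.2.** *Suppose there is no $\varepsilon$-fixpoint, and let $\delta=\varepsilon/(3L)$ and $P=\lceil3\sqrt d/\delta\rceil^d$. Then every trajectory contains a $\delta$-cycle, and hence an $\varepsilon/L$-cycle, of arc length at most $(P+1)\delta$.*

For fixed $d$ and $\varepsilon\le L$, the length is therefore $O((L/\varepsilon)^{d-1})$ and the duration is $O((L/\varepsilon)^{d-1}/\varepsilon)$. Other compact domains are covered by scaling.

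*Proof.* Parametrize the trajectory by arc length $\ell$, which is unbounded because the speed is at least $\varepsilon$. Cover $[0,1]^d$ by $P$ cubes of diameter at most $\delta/3$. Two of the points $x(0),x(\delta),\dots,x(P\delta)$ share a cube, say $p=x(a)$ and $x(b)$ with $b\ge a+\delta$.

For $|\ell-b|\le\delta/2$ we have $\|x(\ell)-p\|<\delta$, and so $\|f(x(\ell))-f(p)\|\le\|f(p)\|/3$. The angle between $f(x(\ell))$ and $f(p)$ thus has cosine at least $\sqrt8/3>2/3$. Consequently
$$h(\ell)=\langle x(\ell)-p,\ f(p)\rangle/\|f(p)\|$$
has derivative greater than $2/3$ on this interval. Since $|h(b)|\le\delta/3$, it vanishes at some $\ell^*$ in the interval. We have $\ell^*>a$, and the arc from $a$ to $\ell^*$ is a $\delta$-cycle. ∎

## 4. Finding Approximate Cycles

As in [PV], the dimension is fixed and $f$ is a continuously differentiable function given by a circuit. The circuit has rational constants and gates $+,-,\times,\operatorname{sgn}$, where $\operatorname{sgn}(x)$ is $1$ for $x>0$ and $0$ otherwise. Fixing the outcomes of the sign gates leaves polynomials of polynomially bounded degree. A further output indicates membership in $T$, and numerical parameters are written in binary.

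An *$\eta$-trajectory* is a piecewise $C^1$ curve $x$ such that, at each time, some $z\in T$ satisfies
$$\|x-z\|\le\eta\quad\text{and}\quad\|\dot x-f(z)\|\le\eta.$$
Given the circuit and $\varepsilon,L,\eta$, the problem **Cycle** asks for a point within distance $\eta$ of either an $\varepsilon$-fixpoint or an $\eta$-trajectory that is an $\varepsilon/L$-cycle. The case $\eta=0$ is the problem of [PV].

**Theorem 4.1.** *Fix $d\geq2$.*

(a) *With $\eta>0$ as part of the input,* **Cycle** *is* **PSPACE**-*complete.*

(b) *With $\eta=0$,* **Cycle** *is* **PSPACE**-*hard, and so is deciding whether a given point lies on an $\varepsilon/L$-cycle.*

*Proof.* **Upper bound.** We may decrease $\eta$ so that $\eta<\min(\varepsilon,1)$. On $T$ we have $\|f\|\le V:=Ld$. Otherwise, for some $p$, the Lipschitz condition would bound $\langle f,f(p)\rangle$ below by a positive constant on $T$, and trajectories would leave the cube.

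Put $h=\eta/(2d+LV+V+1)$. Form a graph whose vertices are the points of $h^2\mathbb Z^d$ within distance $dh^2$ of $T$. Draw an edge $p\to q$ if some $z\in T$ satisfies
$$\|p-z\|\le dh^2\quad\text{and}\quad\|q-p-hf(z)\|\le\eta h .$$
With one variable per gate, these are existential sentences over the reals, so vertices and edges can be recognized in polynomial space.

Every vertex $p$ has an outgoing edge. Indeed, take $z\in T$ within $dh^2$ of $p$, follow its trajectory for time $h$, and let $q$ be the nearest grid point. Then $\|q-p-hf(z)\|\le(2d+LV)h^2\le\eta h$.

Starting anywhere, follow the first outgoing edge for as many steps as there are vertices, and output the vertex reached. It lies on a simple cycle of the graph. If this cycle is a loop, the corresponding $z$ is an $\varepsilon$-fixpoint. Otherwise it is a closed polygon, which is an $\eta$-trajectory when each edge is traversed in time $h$. Started at the midpoint of an edge, the polygon is an $\varepsilon/L$-cycle.

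**Lower bound.** We use the lap of Section 2, padding $F$ so that $n$ is large. Asymptotic notation refers to $n\to\infty$. The domain is the annulus $A=\{1\le x_1^2+x_2^2\le3\}$. Shrinking space, velocities, $\varepsilon$ and $\eta$ by a factor of $4$, and translating, puts the instance in the unit square.

*The field.* Define
$$y=W(x_1^2+x_2^2-2),\qquad s=2Hx_2 .$$
Thus $y\in[-W,W]$ on $A$. The *core* is the region $x_1>0$, $0\le s\le H$, and its part $j\le s\le j+1$ is *slot $j$*.

Let $\sigma(r)$ be $0$ for $r\le0$, $3r^2-2r^3$ on $[0,1]$, and $1$ for $r\geq1$. Let $\beta(s)=30r^2(1-r)^2$ with $r=s-\lfloor s\rfloor$ for $0\le s<H$, and $\beta(s)=0$ otherwise. Then $\beta$ has integral $1$ over each slot. Interpolate $g_j$ by
$$G_j(y)=g_j(m)+\big(g_j(m+1)-g_j(m)\big)\,\sigma\big(2(y-m)-\tfrac12\big),\qquad m=\lfloor y\rfloor .$$
This function is nondecreasing, takes values in $[-W,W]$, and equals $g_j(m)$ within distance $1/4$ of each integer $m$. Set
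$$U=W\beta(s)\big(G_{\lfloor s\rfloor}(y)-y\big),\qquad f(x)=\Big(-x_2+\frac HW\,\sigma(2x_1)\,U,\ \ x_1\Big).$$

The field is $C^1$, because $\beta$ and $\beta'$ vanish at integers. On $[-2,2]^2$ it has a circuit of polynomial size with pieces of constant degree: extract the bits of $\lfloor s\rfloor$ and $\lfloor y\rfloor$ by binary search, and simulate the Boolean circuit for $g_j$. On this square $U=O(W^2)$ and $Df=O(W^3)$, so $L=W^4$ bounds both $\|f\|$ and its Lipschitz constant. Put $\varepsilon=L^{-2}$ and $\delta=\varepsilon/L$, and let $\eta$ be $0$ or $\varepsilon$.

Outside the core, $f$ is a rotation. In the core and near $A$ we have $x_1\ge1/2$, so that $\dot s=2Hx_1$ and $\dot y=2Hx_1U$, and hence $dy/ds=U$. Since $U\le0$ for $y\ge W$ and $U\geq0$ for $y\le-W$, trajectories stay in $A$. Near $A$ we have $\|f\|\geq1/2$, so there are no $\varepsilon$-fixpoints.

*Closing a cycle.* Let $x:[0,t]\to\mathbb R^2$ be an $\eta$-trajectory and a $\delta$-cycle. Then $\|\dot x-f(x)\|\le(L+1)\eta$, and its speed lies between $1/3$ and $2L$. Because $\langle x(t)-x(0),\dot x(0)\rangle=0$, some $\tau$ has $\langle\dot x(\tau),\dot x(0)\rangle\le0$. Therefore
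$$\tfrac13\le\|\dot x(\tau)-\dot x(0)\|\le2L^2t+2(L+1)\eta,\qquad\text{so}\quad t=\Omega(L^{-2}).\tag{2}$$
Subtract $(\tau/t)(x(t)-x(0))$ from $x(\tau)$. This moves each point by at most $\delta$ and gives a closed curve, which we extend periodically. It satisfies the differential equation with error at most $(L+1)\eta+L\delta+\delta/t=O(W^{-4})$.

The closed curve has $\dot s>0$ in the core and angular speed $1+o(1)$ outside it. It therefore crosses the core again and again. Between crossings $y$ changes by $o(1)$, and during a crossing $dy/ds=U+O(W^{-2})$.

*Following the roundings.* Suppose $y\ge m-1/8$ at the start of slot $j$, where $m$ is a lane, and put $m'=g_j(m)$. By (1), $G_j(y)\geq m'$ as long as $y\ge\min(m,m')-1/4$. While this holds, integrating $dy/ds\ge W\beta(s)(m'-y)-o(1)$ gives
$$y(s)-m'\ \ge\ \big(m-\tfrac18-m'\big)\exp\Big(-W\!\int_j^s\beta\Big)-o(1).\tag{3}$$
In particular $y\geq\min(m,m')-1/8-o(1)$, so the condition persists throughout the slot. At its end,
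$$y\ge m'-(2W+1)e^{-W}-o(1)=m'-o(1).$$
The hypothesis thus holds for the next slot with $m'$ in place of $m$, even if that slot belongs to the next crossing.

We may start this induction with $m=-W$. If $F$ is true, Lemma 2.2 shows that eventually $y\geq N-1/4$ at all times. The curve is periodic, so this holds on all of it. If $F$ is false, the reversed inequalities, started with $m=W$, give $y\le-N+1/4$. Moving a point by $\delta+\eta$ changes $y$ by $o(1)$. Hence the sign of $y$ at any solution of **Cycle** determines $[F]$.

*The decision problem.* Take $\eta=0$ and the point $p=(3/2,0)$, where $s=0$ and $y=2N$. If $F$ is false, we have just shown that $p$ is on no $\delta$-cycle. If $F$ is true, (3) and its reverse hold along the trajectory of $p$ with no error term. After one revolution this trajectory meets the positive $x_1$-axis with $|y-2N|\le(2W+1)e^{-W}$, hence within $3e^{-W}<\delta$ of $p$. On that axis $f=(0,x_1)$, so the revolution is a $\delta$-cycle.

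For $d>2$, use $A\times[0,1]^{d-2}$ with velocity zero in the new coordinates. Close the cycle in $\mathbb R^d$ as above and project it to the plane. ∎

## 5. Discussion and Open Problems

Our reduction uses exponentially many lanes, where [PV] use linearly many. This does not affect the size of the circuits, and it lets a single integer hold all the partial results of the formula.

**Is the exact planar problem in PSPACE?** The construction in the appendix stores two stacks in separate coordinates, so it does not apply in the plane. A polynomial-space algorithm for $d=2$ and $\eta=0$ would presumably have to exploit the monotonicity of return maps. The question in [PV] of approximating a true limit cycle also remains open here.

## Appendix A. Why the Upper Bound Needs a Tolerance

Nothing above depends on this appendix. It uses the standard techniques of storing stacks in real numbers [M] and updating registers in turn [Br].

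**Theorem A.1.** *For $d\geq7$, both problems of Theorem 4.1(b) are* **EXP**-*hard.*

*Proof.* A language in **EXP** is decided in $E=2^{\mathrm{poly}(n)}$ steps by a finite control with two stacks over $\{-1,1\}$. Initially each stack holds $E+1$ blanks, written $-1$, and the encoded input is on top of the first. A step reads the state and the two top symbols, changes the state, and pushes or pops at most one symbol. Halting states idle.

*Registers.* Let $(x_1,x_2)\in A$ rotate with velocity $(-x_2,x_1)$. Add five coordinates: stacks $a_1,a_2\in[-2,2]$, control registers $u,v\in[0,K]$ for a constant $K$ large enough to index states and transitions, and an answer $z\in[-1,1]$. Any further coordinates stay constant.

Divide the core into $H$ slots as in Section 4, with $H$ determined below. Giving a register $r$ the velocity $2Hx_1\sigma(2x_1)\beta(s)\psi$ makes a slot apply the time-one flow of $r'=\psi$. We use three operations.

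- *Push $b$* is $\psi=2(b-a)$. It takes every $a\in[-2,2]$ to within $3e^{-2}<1/2$ of $b$.
- *Pop $b$* is $\psi=-2(b-a)\,\sigma(4-2|a|)$. It exactly undoes a push of $b$ that began at $|a|\le3/2$, and so undoes any push except possibly the first.
- *Set $u$ to $m$* is $\psi=4K(m-u)$. It takes every $u\in[0,K]$ to within $1/4$ of the integer $m$. The same applies to $v$.

The choice of operation may depend on registers that do not move during the slot. A top symbol is read by $\sigma(a+1/2)$, and a control register is read by interpolation as in $G_j$. The resulting fields are $C^1$ convex combinations of the operations, so the registers stay in their intervals.

A machine step takes three slots. Set $v$ to the transition selected by $u$ and the top symbols, perform the stack operation named by $v$, and set $u$ to the new state named by $v$.

*Runs.* A *run* pushes the blanks and the input, sets $u$ to the initial state, and performs $E$ steps. It then applies $\psi=(\alpha-z)/10$ to $z$, where $\alpha=1$ if $u$ is accepting and $\alpha=-1$ otherwise. Its last slot applies $\psi=-Hr$ to each of the other four registers. The first blanks are never popped, so a run executed from its beginning uses the correct verdict $\alpha^*$, whatever the registers held before.

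Fill the core with $100$ consecutive runs, so that $H=2^{\mathrm{poly}(n)}$. The field has a circuit of polynomial size with pieces of constant degree. Its norm is at least $1$ on the domain, and its norm and Lipschitz constant are at most some $L=H^{O(1)}$ with $L\geq H$. Put $\varepsilon=L^{-2}$ and $\delta=\varepsilon/L$. Scaling by a constant and translating puts the domain in the unit cube.

*Cycles.* By the argument for (2), a $\delta$-cycle has duration $t=\Omega(L^{-2})$, much larger than $\delta$. Its planar part rotates rigidly, so $t$ is within $O(\delta)$ of a positive multiple of $2\pi$. The cycle therefore contains at least $98$ complete runs.

Only the run in progress at time $0$ can be faulty, and it moves $z$ by at most $1/5$. Later runs move $z$ only toward $\alpha^*$, and each complete one multiplies $|z-\alpha^*|$ by $e^{-1/10}$. Hence $|z(t)-\alpha^*|<1/10$, so $|z(0)-\alpha^*|<1/10+\delta$, and so $|z-\alpha^*|<1/2$ throughout. Any point on the cycle thus reveals the verdict.

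Finally, consider the point with $(x_1,x_2)=(3/2,0)$, $z=1$ and all other coordinates zero. If the machine rejects, this point is on no $\delta$-cycle. If it accepts, $z$ stays equal to $1$, and after one revolution the point returns to the hyperplane $x_2=0$ within $O(e^{-H})<\delta$ of its start. The velocity at both ends is $3/2$ in the $x_2$ direction, so the revolution is a $\delta$-cycle. ∎
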